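\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\T{\mathbb T}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\RR{\mathcal R}
\def\B{\mathcal B}
\def\one{\mathbf 1}
\def\BMO{\mathrm{BMO}}
\def\BMOA{\mathrm{BMOA}}
\def\LMO{\mathrm{LMO}}
\def\sgn{\operatorname{sgn}}

\title[Endpoint characterizations on the polydisc]{Endpoint characterizations
for multi-parameter paraproducts, Hankel operators and commutators on the
polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paraproduct, product BMO, logarithmic mean oscillation, Bloch space,
Hankel operator, iterated commutator}

\begin{document}

\begin{abstract}
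For every $N$ we characterize the boundedness of each of the $2^N$ dyadic
paraproducts on $\BMO^d(\T^N)$, and show that the domain can then be enlarged
to a space of Bloch type. For the mixed paraproducts, the sufficient condition
of Pott and Sehba is not necessary. We also prove that a little Hankel operator
is bounded on $H^1$ of the polydisc, and an iterated commutator on
$\BMO(\T^N)$, if and only if the symbol has logarithmic mean oscillation.
\end{abstract}
\maketitle

\section{Introduction and notation}

Logarithmic mean oscillation describes the bounded Hankel operators on $H^1$ of
the disc \cite{JPS,To} and of the ball \cite{BGS}. Pott and Sehba \cite{PS}
began the corresponding study for the product spaces of Chang and Fefferman
\cite{CF}. Their main theorem says that the paraproduct $\Pi_\phi$ is bounded on
$\BMO^d(\T^N)$ exactly when $\phi\in\LMO^d(\T^N)$. For the $2^N-2$ mixed
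paraproducts, and for the iterated commutator on compactly supported functions
in $\BMO(\R^2)$, they found sufficient conditions. They also asked for a
commutator theorem on the polydisc.

Later, Sehba \cite{Se} treated the smaller domain $\mathrm{bmo}$, and Shaabani
\cite{Sh1,Sh2} studied norms of paraproducts between bi-parameter Hardy spaces
of the plane. Martikainen and Orponen \cite{MO} showed that the $L^2$
boundedness of a mixed paraproduct depends on the signs of its coefficients. We
know of no earlier characterization, on product $\BMO$ with $N\ge2$, for either
the mixed paraproducts or the iterated commutator.

We obtain both, in any number of variables. Theorem \ref{thm:main} gives one
necessary and sufficient condition which covers all the paraproducts. It also
strengthens the main theorem of \cite{PS} for $\Pi_\phi$ itself: an $\LMO^d$
symbol maps the whole dyadic product Bloch space into $\BMO^d$. For mixed
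paraproducts our condition is a testing condition, and we show that no
condition on the moduli of the Haar coefficients can replace it. Theorem
\ref{thm:hankel} settles the problem on the polydisc, with a converse.

The analogous converse on $L^2$ was stated in \cite{FL}. Its proof has a gap
\cite{HTV}, and it is listed as open in \cite{LW}. We neither use nor prove it.
We work on the torus throughout and do not treat the local Euclidean setting of
\cite{PS}.

Section \ref{sec:main} contains the theorem on paraproducts, and a negative
answer to \cite[Question 2.6]{PS}. In Section \ref{sec:mixed} we compare our
condition with that of \cite{PS}. Section \ref{sec:hankel} deals with Hankel
operators and commutators. Both upper estimates use an idea from \cite{PS}:
generations are grouped into blocks of doubling length, which are then shown to
be almost orthogonal.

\subsection*{Notation}
Implicit constants depend only on $N$. Operations and inequalities on
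multi-indices are coordinatewise, $\one=(1,\dots,1)$, $|k|=\sum_i|k_i|$ and
\[
 w(k)=\prod_i(k_i+1).
\]
We identify $\T$ with $[0,1)$. The dyadic rectangles whose $i$th side has
length $2^{-k_i}$ form the generation $\RR_k$. The product Haar function of $R$
is $h_R$; we write $f_R=\langle f,h_R\rangle$, and $m_Rf$ for the mean over $R$.
The relation $R'\Subset R$ means that each side of $R'$ is a proper subinterval
of the corresponding side of $R$. Thus $m_{R'}h_R=\pm|R|^{-1/2}$ if
$R'\Subset R$, and $m_{R'}h_R=0$ otherwise. The closed span of the $h_R$ is
$L^2_0$. For functions and for formal Haar series we put
\[
 \|f\|_{\BMO^d}^2=\sup_\Omega\frac1{|\Omega|}\sum_{R\subset\Omega}|f_R|^2,
 \qquad Sf=\Big(\sum_R|f_R|^2\frac{1_R}{|R|}\Big)^{1/2}.
\]
By outer regularity, open sets and measurable sets $\Omega$ give the same
supremum. We use the duality inequality (see \cite{CF,BP})
\begin{equation}\label{dual}
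 \Big|\sum_Rf_Rv_R\Big|\lesssim\|f\|_{\BMO^d}\|Sv\|_1
\end{equation}
and the Carleson embedding
\begin{equation}\label{carl}
 \sum_R|f_R|^2|m_Ru|^2\lesssim\|f\|^2_{\BMO^d}\|u\|_2^2 .
\end{equation}
The latter follows by integrating over the level sets of the dyadic strong
maximal function $Mu$.

The paraproducts of \cite{PS} are indexed by $\beta\in\{0,1\}^N$. After
permuting the variables, $\beta$ consists of $a$ zeros followed by $b$ ones.
Write $x=(s,t)\in\T^a\times\T^b$, where $\T^0$ is a point. The letters $I,L$
denote dyadic rectangles in $\T^a$, and $J,K$ dyadic rectangles in $\T^b$. Put
$f_{IJ}=f_{I\times J}$, $f_I=\sum_Jf_{IJ}h_J$ and $f_J=\sum_If_{IJ}h_I$. Then
\[
 \Pi^\beta_\phi f=\sum_{I,J}\phi_{IJ}\,m_I(f_J)\,h_I\otimes\frac{1_J}{|J|},
 \qquad
 (\Pi^\beta_\phi f)_{IK}=\sum_{J\Subset K}\phi_{IJ}\,m_I(f_J)\,m_Jh_K ,
\]
and we take the second formula as the definition. The case $b=0$ is
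$\Pi_\phi$, and the mixed cases are those with $a,b\ge1$. If a side of $R$ is
the whole circle, then $\phi_R$ does not contribute to this formula for any
Haar series $f$. \emph{In Sections \ref{sec:main} and \ref{sec:mixed} we
therefore assume that $\phi\in L^2_0$ and that these coefficients vanish.}

For $k\in\N_0^a$, the projection $\Delta_k$ keeps the coefficients $f_{IJ}$ with
$I\in\RR_k$, and $Q_k=\sum_{l\ge k}\Delta_l$. Fubini's theorem gives
$\|f\otimes g\|_{\BMO^d}\le\|f\|_{\BMO^d}\|g\|_{\BMO^d}$ and
\begin{equation}\label{slice}
 \|\Delta_kf\|_{\BMO^d}=\sup_{I\in\RR_k}|I|^{-1/2}\|f_I\|_{\BMO^d(\T^b)} .
\end{equation}
For $L\in\RR_k$ let $\ell_L=\sum_{L'\Supset L}\pm|L'|^{1/2}h_{L'}$, with each
term equal to $1$ on $L$. This is a tensor product, and
\begin{equation}\label{log}
 \ell_L=k_1\cdots k_a\ \text{ on }L,\qquad\|\ell_L\|_{\BMO^d}\lesssim1 .
\end{equation}

\begin{definition}
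Put
\[
 A(\phi)=\sup\big\{\|\Pi_\phi^\beta(1\otimes g)\|_{\BMO^d(\T^N)}:
 \|g\|_{\BMO^d(\T^b)}\le1\big\},
\]
where $m_I((1\otimes g)_J)=g_J$. Let $\B^d_\beta$ be the space of Haar series
for which
\[
 \|f\|_{\B^d_\beta}=\sup_{k\in\N_0^a}\|\Delta_kf\|_{\BMO^d}<\infty .
\]
\end{definition}

Clearly $\|f\|_{\B_\beta^d}\le\|f\|_{\BMO^d}$. If $b=0$, then
$A(\phi)=\|\phi\|_{\BMO^d}$, and $\B^d_\beta$ is the dyadic product Bloch space
$\B^d=\{f:\sup_R|R|^{-1/2}|f_R|<\infty\}$, which is not even contained in
$L^2$. In this case $\sup_kw(k)\|Q_k\phi\|_{\BMO^d}$ is the norm
$\|\phi\|_{\LMO^d}$ of \cite{PS}.

\section{The paraproducts}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $N$ and every $\beta\in\{0,1\}^N$,
\[
 \|\Pi^\beta_\phi\|_{\BMO^d\to\BMO^d}\approx
 \|\Pi^\beta_\phi\|_{\B^d_\beta\to\BMO^d}\approx
 \sup_{k\in\N_0^a}w(k)\,A(Q_k\phi).
\]
\end{theorem}

\begin{corollary}
The operator $\Pi_\phi:\B^d\to\BMO^d(\T^N)$ is bounded if and only if
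$\phi\in\LMO^d(\T^N)$.
\end{corollary}

The main step is to turn the testing condition into a weighted $L^2$ estimate,
which can be summed over many test functions. The proof combines a
factorization in the spirit of \cite{CV}, the product formula for martingales,
and hybrid square and maximal functions as in \cite{MPTT}.

\begin{lemma}\label{lem:key}
Let $\psi\in L^2_0(\T^N)$, $G\in L^2_0(\T^b)$ and
$F=\Pi^\beta_\psi(1\otimes G)$. Let $0\le U\in L^2(\T^N)$ and
$\rho(t)=\|U(\cdot,t)\|_{L^2(\T^a)}$. Then
\[
 \sum_R|F_R|^2\inf_RU^2\lesssim A(\psi)^2\sum_J|G_J|^2(m_J\rho)^2 .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $G$ is a finite Haar sum.

\emph{Step 1: factorization.} The set
$\Gamma_J=\{t\in J:\rho(t)\le2m_J\rho\}$ has measure at least $|J|/2$. Define
\[
 \chi=\Big(\sum_J|G_J|^2\frac{1_{\Gamma_J}}{|\Gamma_J|}\Big)^{1/2},
 \qquad g_J=\frac{G_J}{m_J\chi},
\]
with $g_J=0$ if $G_J=0$. If $G_J\ne0$, Jensen's inequality gives
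$(m_J\chi)^{-2}\le4(m_{\Gamma_J}\chi)^{-2}\le4m_{\Gamma_J}(\chi^{-2})$. Hence
for $V\subset\T^b$,
\[
 \sum_{J\subset V}|g_J|^2\le4\int_{V\cap\{\chi>0\}}\chi^{-2}
 \sum_J|G_J|^2\frac{1_{\Gamma_J}}{|\Gamma_J|}\le4|V|,
\]
so $\|g\|_{\BMO^d}\le2$. Moreover
\[
 \int_{\T^N}\chi(t)^2U(s,t)^2=\int_{\T^b}\chi^2\rho^2
 \le4\sum_J|G_J|^2(m_J\rho)^2.
\]
It is therefore enough to prove, for every measurable $\Omega\subset\T^N$, that
\begin{equation}\label{local}
 \sum_{R\subset\Omega}|F_R|^2\lesssim A(\psi)^2\int_\Omega\chi(t)^2\,ds\,dt .
\end{equation}
Indeed, one then takes $\Omega=\{U^2>\lambda\}$ and integrates in $\lambda$.

\emph{Step 2: duality.} On arrays $(y_{IJ})$ involving finitely many $I$,
consider the seminorm
\[
 \|y_{IJ}\|_*=\sum_J|g_J|\Big|\sum_I\psi_{IJ}\,y_{IJ}\Big| .
\]
It is unaffected by signs which depend only on $J$. The norm of $g$ is
unchanged when its coefficients are multiplied by unimodular numbers. So the
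definition of $A(\psi)$ and \eqref{dual} give, for every finite Haar sum $v$,
\begin{equation}\label{star}
 \|m_Jv_I\|_*\lesssim A(\psi)\|Sv\|_1 .
\end{equation}
Now let $v$ be a finite sum of Haar functions $h_R$ with $R\subset\Omega$.
Since $G_J=g_J\,m_J\chi$, we have
$|\sum_RF_Rv_R|\le\|m_Jv_I\,m_J\chi\|_*$. Thus \eqref{local} will follow from
\begin{equation}\label{goal}
 \|m_Jv_I\,m_J\chi\|_*\lesssim A(\psi)\|v\|_2\|\chi1_\Omega\|_{L^2(\T^N)} .
\end{equation}

\emph{Step 3: the product formula.} In one variable, if $u$ has mean zero,
telescoping along the ancestors of $J$ gives
\[
 m_Ju\,m_J\chi=\sum_{K\supsetneq J}\Big[(u_K\,m_K\chi+\chi_K\,m_Ku)\,m_Jh_K
 +\frac{u_K\chi_K}{|K|}\Big].
\]
We use this bilinear identity in each of the variables $t_i$. For
$C\subset\{1,\dots,b\}$ let $K_C=\prod_{i\in C}K_i$ and
$e_K^C=\prod_{i\in C}h_{K_i}\prod_{i\notin C}1_{K_i}/|K_i|$. Then
$m_Jv_I\,m_J\chi$ is the sum, over the $3^b$ partitions
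$\{1,\dots,b\}=X\sqcup Y\sqcup Z$, of the arrays
\[
 y_{IJ}=\sum_{K\Supset J}\frac{c_{IK}}{|K_Z|}\prod_{i\notin Z}m_{J_i}h_{K_i},
 \qquad c_{IK}=\langle v_I,e_K^{X\cup Z}\rangle\langle\chi,e_K^{Y\cup Z}\rangle .
\]
Fix a partition. Only the finitely many ancestors $K$ of rectangles with
$g_J\ne0$ matter, and we discard the others. For a dyadic rectangle $W$ in the
variables $Z$, set
\[
 v^W=|W|^{-1/2}\sum_I\sum_{K:\,K_Z=W}c_{IK}\,h_I\otimes h_K .
\]
The part of $y_{IJ}$ with $K_Z=W$ equals $\pm m_J(v^W)_I$, with a sign
depending only on $J$ and $W$. By \eqref{star},
\begin{equation}\label{sumW}
 \|y_{IJ}\|_*\lesssim A(\psi)\int_{\T^N}\sum_WSv^W .
\end{equation}

\emph{Step 4: the square functions.} For $k\in\N_0^b$, let $D_k^C$ act as the
martingale difference of generation $k_i$ in the variables $i\in C$, and as the
conditional expectation of generation $k_i$ in the other variables $t_i$. On
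$K\in\RR_k$,
\[
 \frac{|c_{IK}|^2}{|K||K_Z|}=|D_k^{X\cup Z}v_I|^2\,|D_k^{Y\cup Z}\chi|^2 .
\]
If $c_{IK}\ne0$, then $v_{IK'}\ne0$ for some $K'\supset K$, and so
$I\times K\subset\Omega$. For $s\in I$ we may therefore replace $\chi$ here by
$\chi^s=\chi1_\Omega(s,\cdot)$. Put
\[
 \Sigma_Cu=\Big(\sum_{k_C}\sup_{k_{C^c}}|D_k^Cu|^2\Big)^{1/2}.
\]
Taking the supremum in $k_Y$ in the first factor and in $k_X$ in the second,
and applying the Cauchy--Schwarz inequality in $k_Z$, we obtain
\begin{align*}
 \sum_WSv^W(s,t)&\le\sum_{k_Z}\Big(\sum_{k_X,k_Y}\sum_{I\ni s}
 \frac{|D_k^{X\cup Z}v_I(t)|^2}{|I|}\,|D_k^{Y\cup Z}\chi^s(t)|^2\Big)^{1/2}\\
 &\le\Big(\sum_{I\ni s}\frac{\Sigma_{X\cup Z}v_I(t)^2}{|I|}\Big)^{1/2}
 \Sigma_{Y\cup Z}\chi^s(t).
\end{align*}
By Doob's inequality and orthogonality, $\Sigma_C$ is bounded on $L^2(\T^b)$.
The integral of the last expression is thus
$\lesssim\|v\|_2\|\chi1_\Omega\|_2$. With \eqref{sumW}, this proves
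\eqref{goal}.
\end{proof}

For $p\in\N_0^a$, let $\mathcal I_p$ consist of the rectangles $I$ of
generation $k$ with $2^p\le k<2^{p+\one}$. The next lemma provides decay
between different blocks.

\begin{lemma}\label{lem:block}
Suppose that $\sup_kw(k)A(Q_k\phi)\le1$ and $\|f\|_{\B^d_\beta}\le1$, and let
$F=\Pi^\beta_\phi f$. Let $q\le p$, and let $u\in L^2(\T^N)$ be constant in $s$
on each rectangle of generation $n=2^{q+\one}$. Then
\[
 X_p(u):=\Big(\sum_{I\in\mathcal I_p}\sum_K|F_{IK}|^2|m_{I\times K}u|^2\Big)^{1/2}
 \lesssim2^{-|p-q|/4}\|u\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\psi=Q_{2^p}\phi$, so that $A(\psi)\le2^{-|p|}$. For a box
$\Lambda=\prod_i\Lambda_i$ of integer intervals $\Lambda_i=[l_i-d_i,l_i)$, put
$f^\Lambda=\sum_{j\in\Lambda}\Delta_jf$, $F^\Lambda=\Pi^\beta_\psi f^\Lambda$ and
\[
 Y_\Lambda^2=\sum_{L\in\RR_l}\sum_{I\subset L}\sum_K
 |F^\Lambda_{IK}|^2|m_{I\times K}u|^2,\qquad
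 \gamma_\Lambda=\prod_i\big(\#(\Lambda_i\cap[0,n_i))+d_i^{1/2}\big).
\]
We first show that
\begin{equation}\label{box}
 Y_\Lambda\lesssim2^{-|p|}\gamma_\Lambda\|u\|_2 .
\end{equation}

For $s\in L\in\RR_l$, the function $f^\Lambda(s,\cdot)$ is a fixed function $G$
of $t$. Apply Lemma \ref{lem:key} to $G$ and $U=1_{L\times\T^b}Mu$. Like $u$,
the function $Mu$ is constant in $s$ on rectangles of generation $n$. Hence
$\rho^2=|L|\rho_{L'}^2$, where $L'\supset L$ has generation $l\wedge n$ and
$\rho_{L'}(t)^2=m_{L'}(Mu(\cdot,t)^2)$. Summing over $L$ gives
\begin{equation}\label{Y}
 Y_\Lambda^2\lesssim4^{-|p|}\sum_{L'\in\RR_{l\wedge n}}\sum_J
 \|f^\Lambda_J\|^2_{L^2(L')}(m_J\rho_{L'})^2 .
\end{equation}
By \eqref{slice}, $\sum_{J\subset V}|(\Delta_jf)_J(s)|^2\le|V|$ for all $j$,
$s$ and $V\subset\T^b$. Split each $\Lambda_i$ into the indices $j_i<n_i$ and
the indices $j_i\ge n_i$. Use the triangle inequality for the former, and
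orthogonality on $L'_i$ for the latter. This yields
\[
 \sum_{J\subset V}\|f^\Lambda_J\|^2_{L^2(L')}\le\gamma_\Lambda^2|L'||V| .
\]
By \eqref{carl} on $\T^b$, the inner sum in \eqref{Y} is
$\lesssim\gamma_\Lambda^2\int_{L'\times\T^b}(Mu)^2$, and \eqref{box} follows.

We now use the binary decomposition from the Rademacher--Menshov theorem. For
$0\le r\le p$, let $\mathcal L_r$ be the partition of $\prod_i[0,2^{p_i+1})$
into boxes with sides $2^{r_i}$. If $I\in\mathcal I_p$ has generation $k$, then
$m_If_J=\sum_{j<k}m_I(\Delta_jf)_J$. The box $\{j<k\}$ is a disjoint union of
boxes, at most one from each $\mathcal L_r$, and each has $l\le k$. Therefore
\[
 X_p(u)\le\sum_{r\le p}\Big(\sum_{\Lambda\in\mathcal L_r}Y_\Lambda^2\Big)^{1/2}.
\]
Since $\sum_{\Lambda\in\mathcal L_r}\gamma_\Lambda^2\lesssim
\prod_i(2^{r_i+q_i}+2^{p_i})$, we conclude from \eqref{box} that
\[
 X_p(u)\lesssim\prod_i\big(2^{(q_i-p_i)/2}+(p_i+1)2^{-p_i/2}\big)\|u\|_2
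 \lesssim2^{-|p-q|/4}\|u\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first quantity is at most the second. Next we bound the third by the first.
As $Q_k\phi=Q_{k\vee\one}\phi$, we may assume $k\ge\one$. Let
$\|g\|_{\BMO^d}\le1$, $F=\Pi^\beta_\phi(1\otimes g)$ and $L\in\RR_k$. For
$I\subset L$, \eqref{log} gives
$(\Pi_\phi^\beta(\ell_L\otimes g))_{IK}=k_1\cdots k_a\,F_{IK}$. Hence
\[
 w(k)^2\sum_{I\subset L,\ I\times K\subset\Omega}|F_{IK}|^2\lesssim
 \|\Pi^\beta_\phi\|^2_{\BMO^d\to\BMO^d}\,|\Omega\cap(L\times\T^b)| .
\]
Summing over $L\in\RR_k$ gives the required bound for $w(k)A(Q_k\phi)$.

It remains to bound the second quantity by the third. Normalize $\phi$ and $f$
as in Lemma \ref{lem:block}. Let $E_j$ be the one-variable conditional
expectation of generation $j$, and consider the orthogonal projections $E_2$
(for $q=0$) and $E_{2^{q+1}}-E_{2^q}$ (for $q\ge1$). Applied in each variable
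$s_i$, they decompose $u=1_\Omega$ into an orthogonal sum
$\sum_{q\in\N_0^a}u_q$. For $I\in\mathcal I_p$ we have $m_{I\times K}u_q=0$
unless $q\le p$. Lemma \ref{lem:block} and Young's inequality give
\[
 \sum_{R\subset\Omega}|F_R|^2\le\sum_pX_p(u)^2\lesssim
 \sum_p\Big(\sum_{q\le p}2^{-|p-q|/4}\|u_q\|_2\Big)^2\lesssim|\Omega| .\qedhere
\]
\end{proof}

Pott and Sehba asked \cite[Question 2.6]{PS} whether, for $1<p<\infty$, open
$\Omega\subset\T^2$ and $\|f\|_{\BMO^d}\le1$,
\begin{equation}\label{question}
 \int_\Omega|f|^p\le C_p\big\|S(1_\Omega/|\Omega|)\big\|_1^p\,|\Omega| .
\end{equation}

\begin{proposition}
Inequality \eqref{question} fails for every $p>1$.
\end{proposition}

\begin{proof}
For $k=2^l$, let $\Omega$ be the union of the interiors of
\[
 R_1=[0,\tfrac12)\times[0,2^{-2k}),\qquad
 R_2=[\tfrac12,\tfrac12+2^{-k})\times[0,2^{-k-l}).
\]
Then $|R_1|\approx|\Omega|$ and $|R_2|\approx|\Omega|/k$. For $R\in\RR_j$ we
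have $\|S1_R\|_1\le w(j)|R|$, so
$\|S1_\Omega\|_1\lesssim k|R_1|+k^2|R_2|\lesssim k|\Omega|$. The right side of
\eqref{question} is thus $O(k^p|\Omega|)$. For $f=\ell_{R_2}$, the left side is
at least $k^{2p}|R_2|\approx k^{2p-1}|\Omega|$.
\end{proof}

\section{The mixed paraproducts}\label{sec:mixed}

Let $a,b\ge1$, and for $\alpha>0$ put
\[
 \|\phi\|_{(\alpha)}=\sup_{k\in\N_0^a}w(k)^\alpha\|Q_k\phi\|_{\BMO^d}.
\]
The sufficient condition $\phi\in\LMO^d_\beta$ of \cite[Theorems 3.2 and
4.2]{PS} is $\|\phi\|_{(1)}<\infty$. Let $r_k=\sum_{R\in\RR_k}|R|^{1/2}h_R$ be
the product Rademacher functions. The symbols in part (2) below were used in
\cite{MO} for the $L^2$ problem.

\begin{theorem}\label{thm:mixed}
Write $\|\Pi^\beta_\phi\|$ for the operator norm on $\BMO^d(\T^N)$.
\begin{enumerate}
\item $\|\phi\|_{(1/2)}\lesssim\|\Pi^\beta_\phi\|\lesssim\|\phi\|_{(1)}$.
\item Let $\phi=\sum c_{lj}\,r_l(s)r_j(t)$, where $(c_{lj})_{l\in\N^a,\,j\in\N^b}$
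is square summable, and let $c^{(k)}$ be the submatrix of rows $l\ge k$. Then,
in terms of the operator and Hilbert--Schmidt norms,
\[
 \|\Pi_\phi^\beta\|\approx\sup_kw(k)\|c^{(k)}\|_{\rm op},\qquad
 \|\phi\|_{(\alpha)}=\sup_kw(k)^\alpha\|c^{(k)}\|_{\rm HS}.
\]
\item Neither exponent in {\rm(1)} can be improved. In particular,
$\phi\in\LMO^d_\beta$ is not necessary. Moreover, boundedness of
$\Pi^\beta_\phi$ is not determined by the numbers $|\phi_R|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $v$ is a finite sum of $h_R$ with $R\subset\Omega$, then \eqref{carl},
applied to $g$, gives
\[
 \Big|\sum_{I,J}\psi_{IJ}\,g_J\,m_Jv_I\Big|\le
 \Big(\sum_{R\subset\Omega}|\psi_R|^2\Big)^{1/2}
 \Big(\sum_{I,J}|g_J|^2|m_Jv_I|^2\Big)^{1/2}
 \lesssim|\Omega|^{1/2}\|\psi\|_{\BMO^d}\|g\|_{\BMO^d}\|v\|_2 .
\]
So $A(\psi)\lesssim\|\psi\|_{\BMO^d}$, and Theorem \ref{thm:main} recovers the
upper bound of \cite{PS}.

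For the lower bound fix $I\in\RR_l$, a cube $K_0\in\RR_\one$ in $\T^b$, and
$V\subset K_0$. Let $G=\sum\overline{\phi_{IJ}}h_J$, the sum running over
finitely many $J\subset V$, and let $F=\Pi^\beta_{Q_l\phi}(1\otimes G)$. Extend
$1_V$ from $K_0$ to a function $v\in L^2_0(\T^b)$ which changes sign under each
translation $t_i\mapsto t_i+\frac12$. Lemma \ref{lem:key} with
$U=1_{I\times\T^b}$ gives
\[
 \|G\|_2^2=\sum_KF_{IK}v_K\lesssim A(Q_l\phi)|I|^{1/2}\|G\|_2|V|^{1/2}.
\]
Every $J$ with $\phi_{IJ}\ne0$ lies in one of the $2^b$ cubes $K_0$. Hence, by
\eqref{slice} and Theorem \ref{thm:main},
$\|\Delta_l\phi\|_{\BMO^d}\lesssim A(Q_l\phi)\lesssim\|\Pi^\beta_\phi\|/w(l)$.
Therefore
\[
 \|Q_k\phi\|^2_{\BMO^d}\le\sum_{l\ge k}\|\Delta_l\phi\|_{\BMO^d}^2
 \lesssim\|\Pi^\beta_\phi\|^2/w(k).
\]

(2) The identity $\|\phi\|_{\BMO^d}=\|c\|_{\rm HS}$ is immediate. By Theorem
\ref{thm:main} it suffices to show that $A(\phi)\approx\|c\|_{\rm op}$; both
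facts are then applied to $c^{(k)}$. We have
\[
 F=\Pi^\beta_\phi(1\otimes g)=\sum_lr_l\otimes F^l,\qquad
 F^l=\sum_jc_{lj}u_j,\qquad u_j=\sum_{J\in\RR_j}g_J|J|^{-1/2}1_J .
\]
Let $\Omega_s=\{t:(s,t)\in\Omega\}$. For $K\subset\Omega_s$, only the
$J\subset\Omega_s$ contribute to $(F^l)_K$. By Bessel's inequality,
\[
 \sum_{R\subset\Omega}|F_R|^2\le\int\sum_l\sum_{K\subset\Omega_s}|(F^l)_K|^2ds
 \le\|c\|^2_{\rm op}\int\sum_{J\subset\Omega_s}|g_J|^2ds
 \le\|c\|_{\rm op}^2\|g\|^2_{\BMO^d}|\Omega| .
\]
Conversely, let $g=1_{K_0}\sum_jx_jr_j$ for a finitely supported vector $x$.
Then $\|g\|_{\BMO^d}\le\|x\|_{\ell^2}$ and $F^l=(cx)_l1_{K_0}$. The coefficients
with $K=\T^b$ show that $\|F\|_{\BMO^d}\ge2^{-b}\|cx\|_{\ell^2}$.

(3) Give each row $l$ a single nonzero entry $1/w(l)$, with different rows
using different columns. For $k\ge\one$ we get $\|c^{(k)}\|_{\rm op}=1/w(k)$ and
$\|c^{(k)}\|_{\rm HS}\approx w(k)^{-1/2}$. So $\Pi^\beta_\phi$ is bounded,
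while $\|\phi\|_{(\alpha)}=\infty$ for all $\alpha>1/2$.

Next take a single column, with the entries $n2^{-n}$ in the rows
$(2^n,1,\dots,1)$. Then $\|\phi\|_{(\alpha)}<\infty$ for all $\alpha<1$, but
$\Pi^\beta_\phi$ is unbounded.

Finally, in the rows $(l_1,1,\dots,1)$ with $2^n\le l_1<2^{n+1}$, place
$2^{-3n/2}$ times a Hadamard matrix of order $2^n$, using disjoint sets of
columns for different $n$. This block has operator norm $2^{-n}$, so
$\Pi^\beta_\phi$ is bounded. If the entries are replaced by their moduli, the
norm becomes $2^{-n/2}$ and boundedness is lost.
\end{proof}

\section{Hankel operators and commutators}\label{sec:hankel}

We now pass to the non-dyadic spaces, with $z_i=e^{2\pi\mathrm ix_i}$. For
$\sigma\in\{-1,0,1\}^N$, let $P_\sigma$ be the projection onto the frequencies
$\nu$ with $\sgn\nu=\sigma$, and let $P$ be the projection onto $\nu\ge0$. The
product Hardy space has the norm $\|g\|_{H^1}=\sum_\sigma\|P_\sigma g\|_1$,
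which is comparable to $\|g\|_1$ for analytic $g$. Its dual is $\BMO(\T^N)$, and
$\BMOA$ is the analytic part of $\BMO$. The $P_\sigma$, the coordinate
reflections, and convolutions with $L^1$ kernels are bounded on both spaces,
and $\|P\psi\|_{\BMO}\le\|\psi\|_\infty$.

Fix an even smooth function $\eta$ equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. In one variable, let $T_j$ be the Fourier multiplier
$\eta(2^{-j}\nu)$, and put
\[
 \delta_0=T_0,\quad\delta_j=T_j-T_{j-1},\qquad
 B_0=T_1,\quad B_r=T_{2^r}-T_{2^{r-1}},\qquad\lambda_r=2^{2^r}.
\]
The multiplier of $B_r$ is supported in $|\nu|\le2\lambda_r$, and in
$|\nu|\ge\lambda_{r-1}$ if $r\ge1$. For multi-indices we take tensor products.
All these kernels are uniformly bounded in $L^1$, and those of the $\delta_j$
are uniformly bounded in $H^1$. Define
\[
 \|f\|_{\B}=\sup_j\|\delta_jf\|_\infty\lesssim\|f\|_{\BMO},\qquad
 \|\phi\|_{\LMO}=\sup_r2^{|r|}\|B_r\phi\|_{\BMO}.
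\]
For analytic $f$ the first is the product Bloch norm. Proposition
\ref{prop:same} below shows that the second defines the periodic version of the
space $\LMO$ of \cite{PS}.

The little Hankel operator is $h_\phi f=P(\phi\bar f)$, and $H_i$ is the Hilbert
transform in the $i$th variable. Operator norms are computed on polynomials;
the estimates extend to all of $\BMO$ by taking Fej\'er means.

\begin{theorem}\label{thm:hankel}
Let $N\ge1$.
\begin{enumerate}
\item For analytic $\phi\in L^2(\T^N)$, and with $h_\phi$ acting on analytic
functions,
\[
 \|h_\phi\|_{H^1\to H^1}\approx\|h_\phi\|_{\BMOA\to\BMOA}\approx
 \|h_\phi\|_{\B\to\BMOA}\approx\|\phi\|_{\LMO}.
\]
\item For $\phi\in L^2_0(\T^N)$,
\[
 \big\|[H_1,[H_2,\dots[H_N,\phi]\dots]]\big\|_{\BMO\to\BMO}\approx\|\phi\|_{\LMO}.
\]
\end{enumerate}
\end{theorem}

The restriction to $L^2_0$ in (2) loses nothing, since the commutator vanishes
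for symbols which are independent of one variable. Write $f_n=B_nf$ and
$g_p=B_pg$. The upper bounds rest on the following estimate.

\begin{lemma}\label{lem:bil}
For analytic polynomials $f$ and $g$,
\[
 \sum_{n,p\in\N_0^N}2^{-|n\vee p|}\|f_ng_p\|_1\lesssim\|f\|_{\B}\|g\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_\B=1$ and $g\ne0$. Let $\mathcal K_p$ be convolution with the product
Poisson kernel of radii $e^{-1/\lambda_{p_i}}$, and define the analytic
polynomial $\tilde g_p$ by $\mathcal K_p\tilde g_p=g_p$.

Stein's multiplier theorem \cite{St} states that a sequence with
$|\mu(\nu)|+(\nu+1)|\mu(\nu+1)-\mu(\nu)|\le1$ acts on $H^1$ of the disc with
norm at most an absolute constant. It applies, uniformly in the signs, to
$\mu(\nu)=\sum_p\pm\widehat B_p(\nu)e^{\nu/\lambda_p}$, because the supports have
bounded overlap and $\nu\le2\lambda_p$ on each. Using it in one variable at a
time, and then Khintchine's inequality for products of independent signs, we
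get
\[
 \|G\|_1\lesssim\|g\|_1,\qquad G=\Big(\sum_p|\tilde g_p|^2\Big)^{1/2}.
\]
Put $u=G^{1/2}$ and $v_p=|\tilde g_p|/u$. Then
$\sum_p\|v_p\|_2^2=\|u\|_2^2=\|G\|_1$. Since $|\tilde g_p|^{1/2}$ is subharmonic
in each variable,
\[
 |g_p|\le\big(\mathcal K_p(v_p^{1/2}u^{1/2})\big)^2
 \le\mathcal K_pv_p\cdot\mathcal K_pu .
\]
Decompose $u=\sum_qu_q$ orthogonally, where $u_q$ has frequencies
$\lambda_{q_i-1}<|\nu_i|\le\lambda_{q_i}$, with no lower restriction if $q_i=0$.
Then
\begin{equation}\label{fg}
 \|f_ng_p\|_1\le\|v_p\|_2\sum_q\|f_n\,\mathcal K_pu_q\|_2 .
\end{equation}
If $q_i\ge p_i+2$, then $\lambda_{q_i-1}/\lambda_{p_i}\ge\lambda_{q_i-2}$. Hence
\begin{equation}\label{poisson}
 \|\mathcal K_pu_q\|_2\lesssim\prod_i\min(1,4^{p_i-q_i})\,\|u_q\|_2 .
\end{equation}

We claim that, if $v$ has frequencies $|\nu_i|\le\lambda_{q_i}$, then
\begin{equation}\label{mult}
 \|f_nv\|_2\lesssim\prod_i\big(2^{n_i\wedge q_i}+2^{n_i/2}\big)\|v\|_2 .
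\end{equation}
Indeed, $f_n$ is a sum of terms $\delta_jf$ in which $j_i$ takes at most
$2^{n_i}+1$ values, and $\|\delta_jf\cdot v\|_2\le\|v\|_2$. There are
$O(2^{n_i\wedge q_i})$ values with $j_i<2^{q_i}+2$, and for these we use the
triangle inequality. For the other values, $\delta_jf\cdot v$ has frequencies
$2^{j_i-2}\le|\nu_i|\le2^{j_i+2}$. These ranges have bounded overlap, so
orthogonality gives the factor $2^{n_i/2}$. This proves \eqref{mult}.

For integers $p,q\ge0$ we have
\[
 \sum_{n\ge0}2^{-(n\vee p)}\big(2^{n\wedge q}+2^{n/2}\big)
 \lesssim(|p-q|+1)\min(1,2^{q-p})+2^{-p/2}.
\]
After multiplication by $\min(1,4^{p-q})$, this is $O(2^{-|p-q|/2})$. By
\eqref{fg}--\eqref{mult} and Young's inequality, the sum in the lemma is
\[
 \lesssim\sum_{p,q}2^{-|p-q|/2}\|v_p\|_2\|u_q\|_2\lesssim\|G\|_1\lesssim\|g\|_1.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hankel}]
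(1) For analytic polynomials, $\langle h_\phi f,g\rangle=\langle\phi,fg\rangle$
is symmetric in $f$ and $g$. By duality, the first two norms are both
comparable to the best constant $C_\phi$ in
\begin{equation}\label{form}
 |\langle\phi,fg\rangle|\le C_\phi\|f\|_{\BMO}\|g\|_1 ,
\end{equation}
and $C_\phi$ is dominated by the third norm.

We bound the third norm by the fourth. By analyticity, the frequencies of
$f_ng_p$ satisfy $\nu_i\ge\lambda_{(n_i\vee p_i)-1}$ whenever
$n_i\vee p_i\ge1$. So $\langle B_r\phi,f_ng_p\rangle=0$ unless
$r_i\ge(n_i\vee p_i)-2$ for all $i$. Summing over $r$ gives
\[
 |\langle\phi,f_ng_p\rangle|\lesssim2^{-|n\vee p|}\|\phi\|_{\LMO}\|f_ng_p\|_1,
\]
and Lemma \ref{lem:bil} yields
$|\langle\phi,fg\rangle|\lesssim\|\phi\|_{\LMO}\|f\|_\B\|g\|_1$.

It remains to prove $\|\phi\|_{\LMO}\lesssim C_\phi$. As in the one-parameter
factorizations of \cite{BGS,BIJZ}, we divide by a logarithm; here we first
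localize with a Fej\'er kernel. For an integer $d\ge0$ let $\Phi_d$ be the
Fej\'er kernel of degree $d$, and let
\[
 \theta_d(z)=\log\frac{2e}{1-\frac d{d+1}z}.
\]
On the closed disc $\operatorname{Re}\theta_d\ge1$, and
$\operatorname{Re}\theta_d(e^{\mathrm iy})\ge1+\frac12\log(d+1)$ for
$|y|\le(d+1)^{-1/2}$. Outside this arc $\Phi_d$ has mass $O((d+1)^{-1/2})$.
Hence
\begin{equation}\label{fejer}
 \int_\T\frac{\Phi_d}{|\theta_d|}\lesssim\frac1{\log(d+2)} .
\end{equation}
Also $\theta_d=P(\log(2e)+2\mathrm i\operatorname{Im}\theta_d)$ is the
projection of a function which is bounded uniformly in $d$.

Fix $r$ and an analytic polynomial $g$, and let $F=B_rg$. Put
$d_i=\lambda_{r_i-1}$ if $r_i\ge1$, and $d_i=0$ otherwise. For $\zeta$ in the
torus define
\[
 f^\zeta(z)=\prod_i\theta_{d_i}(z_i\bar\zeta_i),\qquad
 g^\zeta(z)=\frac{F(z)\prod_i\Phi_{d_i}(z_i\bar\zeta_i)}{f^\zeta(z)} .
\]
The frequencies of $F$ satisfy $\nu_i\ge d_i$, so the numerator is an analytic
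polynomial. Thus $f^\zeta$ and $g^\zeta$ are holomorphic near the closed
polydisc, and \eqref{form} applies to them by uniform approximation. We have
$\|f^\zeta\|_{\BMO}\lesssim1$ and $F=\int f^\zeta g^\zeta\,d\zeta$. By Fubini's
theorem and \eqref{fejer},
\[
 |\langle B_r\phi,g\rangle|=|\langle\phi,F\rangle|\lesssim
 C_\phi\int\|g^\zeta\|_1\,d\zeta\lesssim C_\phi2^{-|r|}\|F\|_1
 \lesssim C_\phi2^{-|r|}\|g\|_1 .
\]
Therefore $\|B_r\phi\|_{\BMO}\lesssim2^{-|r|}C_\phi$, as required.

(2) The commutator equals
\[
 (-\mathrm i)^N\sum_{\sigma,\tau}\prod_i(\sigma_i-\tau_i)\,P_\sigma\phi P_\tau .
\]
Its norm is thus comparable to the largest norm of $P_\sigma\phi P_\tau$ over
the pairs with $\sigma_i\ne\tau_i$ for all $i$. Consider first the pairs with
$\sigma>\tau$. These are the pairs $\sigma\ge0\ge\tau$, except for those with
$\sigma_i=\tau_i=0$ for some $i$, and for the latter $P_\sigma\phi P_\tau=0$
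because $\phi\in L^2_0$. So the operators with $\sigma>\tau$ add up to the
operator $\bar f\mapsto P(\phi\bar f)=h_{P\phi}f$ on anti-analytic functions,
and each of them is a compression of this sum. By (1), their largest norm is
comparable to $\|P\phi\|_{\LMO}=\|P_\one\phi\|_{\LMO}$. By reflection, the
pairs with $\sgn(\sigma-\tau)=\varepsilon\in\{-1,1\}^N$ give
$\|P_\varepsilon\phi\|_{\LMO}$. Finally,
$\max_\varepsilon\|P_\varepsilon\phi\|_{\LMO}\approx\|\phi\|_{\LMO}$.
\end{proof}

In \cite{PS}, the space $\LMO$ is defined by requiring the dyadic condition
uniformly over all grids. We finish by checking that on the torus this agrees
with our definition. Let $\tau_y$ be translation by $y$. We use the known
equivalence $\|\psi\|_{\BMO}\approx\sup_y\|\tau_y\psi\|_{\BMO^d}$ for
$\psi\in L^2_0(\T^N)$; see \cite{PW,Tr,LPW}.

\begin{proposition}\label{prop:same}
For $\phi\in L^2_0(\T^N)$,
$\|\phi\|_{\LMO}\approx\sup_y\|\tau_y\phi\|_{\LMO^d}$.
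\end{proposition}

\begin{proof}
For $k\in\N_0^N$ put $[\psi]_k=\sup_y\|Q_k\tau_y\psi\|_{\BMO^d}$. These
seminorms are translation invariant, and $[\psi]_0\approx\|\psi\|_{\BMO}$. Let
$\Delta^i_l$ be the Haar projection of generation $l$ in the variable $x_i$. For
every arc $E$,
\begin{equation}\label{arc}
 \Big\|\int_E\psi\,dx_i\Big\|_{\BMO^d(\T^{N-1})}\lesssim
 |E|\log\frac2{|E|}\,[\psi]_0 .
\end{equation}
For dyadic $E$ this follows from \eqref{slice} by summing over the ancestors of
$E$. A general arc is a union of dyadic intervals, boundedly many of each
length.

Let $\psi=B_r\phi$. In the next two estimates, translations and convolutions
act in $x_i$; both estimates also hold for every translate of $\psi$. For $I$ of
generation $l$ with right half $I^+$, we have
$|I|^{1/2}\psi_I=\int_{I^+}(\psi-\tau_{|I|/2}\psi)\,dx_i$. So \eqref{slice},
\eqref{arc} and Bernstein's inequality give
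\begin{equation}\label{fine}
 \|\Delta_l^i\psi\|_{\BMO^d}\lesssim(l+1)2^{-l}\lambda_{r_i}[\psi]_0 .
\end{equation}
If $r_i\ge2$ and $j=2^{r_i-1}-1$, then $T_j\psi=0$. Thus
$\psi=\int\kappa(y)(\psi-\tau_y\psi)\,dy$ over $|y|\le\frac12$, where $\kappa$
is the kernel of $T_j$. The function $|I|^{1/2}(h_I-\tau_{-y}h_I)$ is a signed
sum of four indicators of arcs of length $|y|$, and
$\int|\kappa(y)||y|\log(2/|y|)\,dy\lesssim(j+1)2^{-j}$. Hence
\begin{equation}\label{coarse}
 \|\Delta_l^i\psi\|_{\BMO^d}\lesssim(j+1)2^{l-j}[\psi]_0 .
\end{equation}

Sum \eqref{fine} over $l\ge k_i$, use also $[\psi]_k\le[\psi]_0$, and take the
geometric mean over $i$. This gives
\[
 [\phi]_k\le\sum_r[B_r\phi]_k\lesssim\|\phi\|_{\LMO}\prod_i\sum_{r_i\ge0}
 2^{-r_i}\min\big(1,(k_i+1)2^{-k_i}\lambda_{r_i}\big)^{1/N}
 \lesssim\frac{\|\phi\|_{\LMO}}{w(k)},
\]
as one sees by splitting each sum at $2^{r_i}=k_i/2$.

Conversely, let $k_i=2^{r_i-2}$ if $r_i\ge r_*$, and $k_i=0$ otherwise. If the
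constant $r_*=r_*(N)$ is large enough, summing \eqref{coarse} over $l<k_i$ and
over $i$ gives $[\psi]_0\le[\psi]_k+\frac12[\psi]_0$. As $\psi$ is a
trigonometric polynomial, $[\psi]_0$ is finite. So
$[\psi]_0\le2[B_r\phi]_k\lesssim[\phi]_k$. Since $w(k)\approx2^{|r|}$, the
proof is complete.
\end{proof}

\end{document}
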